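\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mX}{\mathcal X}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
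\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{A short proof of the existence of\\ gravity capillary standing water waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We give a short proof of the theorem of Alazard and Baldi on small amplitude standing solutions of the 2D gravity-capillary water waves equations. The proof uses no tame estimates, and it does not track the dependence of the iterates on the parameter. It rests on the fact that the linearized operator has an approximate inverse which, up to rapidly decaying errors, enlarges frequencies by at most a fixed factor. The conclusion is also stronger: the solutions are $C^\infty$, and the proportion of excluded amplitudes is bounded by any prescribed power of the amplitude.
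\emph{MSC2020:} 76B15, 76B45, 35B10 (37K55, 35S05).
\end{small}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

The subject of this paper is the existence of standing waves on an infinitely deep two-dimensional fluid under gravity and surface tension. Such waves were first constructed by Alazard and Baldi \cite{AB}. We prove their theorem, in a stronger form (Theorem \ref{thm:main}), by a much shorter argument.

\medskip
\noindent\textbf{Standing waves and small divisors.}
With gravity $1$ and surface tension $\kappa>0$, the equations linearized at rest have solutions with free surface $a\cos(\bom t)\cos x$, where $\bom=\sqrt{1+\kappa}$. One wants to continue them to solutions of the full equations, with a frequency $\om$ near $\bom$. This requires dividing by the numbers $\om l+\sqrt{j+\kappa j^3}$, which in general accumulate at zero. Since the equations are quasi-linear, the resulting loss of derivatives prevents a direct perturbative inversion of the operator linearized at a nonzero wave.

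\medskip
\noindent\textbf{Earlier work.}
Standing waves without surface tension were obtained by Plotnikov and Toland \cite{PT} and by Iooss, Plotnikov and Toland \cite{IPT}. For $\kappa>0$, the proof in \cite{AB} reduces the linearized operator to constant coefficients by explicit transformations. The last of these has a symbol of type $(\frac12,\frac12)$ and needs its own theory of invertibility and composition. Tame estimates are proved for every transformation, and a Nash-Moser scheme is run in Lipschitz norms on a nested sequence of parameter sets.

Berti and Montalto \cite{BM} constructed quasi-periodic standing waves; see \cite{BBHM} for gravity waves in finite depth. Their method adds a KAM reducibility scheme. It also uses $\kappa$ as the parameter, so it does not give the theorem of \cite{AB} for a prescribed $\kappa$. Alazard and Shao \cite{AS1,AS2} have replaced Nash-Moser schemes by paradifferential calculus in other small divisor problems. We know of no application of their method to standing waves.

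\medskip
\noindent\textbf{Ingredients of the proof.}
The simplification comes from three observations.

\smallskip
\emph{1. Tame estimates are not needed.}
Suppose that a residual $f$ has frequencies at most $N$. We find a correction with frequencies at most $MN$, with $M$ fixed, which solves the linearized equation up to an error much smaller than $N^{-1}\|f\|$. A Newton step then divides the residual by $N$, while the degree of the approximate solution grows only by a factor $C(\log N)^2$. Hence the iterates converge in $C^\infty$. Moreover they stay small in any prescribed norm $H^k$, so the constants in the linear estimates may depend in an arbitrary way on any finite number of derivatives of the wave. Such estimates follow from continuity alone.

\smallskip
\emph{2. Each amplitude can be treated separately.}
We run the iteration until it meets a resonance. If it does, we are left with an approximate solution that is very accurate compared with that resonance. Two such approximate solutions can be compared through the equation. This shows that the amplitudes stopped by a given resonance lie in one short interval.

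\smallskip
\emph{3. No splitting of the linearized operator is needed.}
The space average is handled by adding to the equation a term that vanishes on solutions. The kernel is handled by a rank one change of basis. One Neumann series then gives the inverse.

\smallskip
Several ideas are borrowed. The linearization with the good unknown of Alinhac is due to Lannes \cite{La}. From \cite{AB} we take the changes of variables of Section \ref{sec:lin}, the use of the amplitude derivative as an approximate kernel vector, and the transversality and cut-off arguments in the measure estimate. The reduction by flows in Section \ref{sec:red} follows \cite{BM}, Montalto \cite{Mo} and Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR}. We control its remainders by commutators, in the manner of Beals \cite{Be}. Newton schemes with slowly growing truncations and off-diagonal decay go back to Craig and Wayne \cite{CW} and Bourgain \cite{Bo}. Starting from a Lindstedt series, and deriving parameter dependence from local uniqueness, are familiar in a posteriori KAM theory \cite{CCL,FLS}. Our contribution is to combine these ideas so that the tame and Lipschitz estimates disappear from the quasi-linear problem. Apart from textbook analysis, we quote only the standard facts stated in Section \ref{sec:prelim}.

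\smallskip
The theorem is stated in Section \ref{sec:main}, and Section \ref{sec:prelim} collects the tools. Section \ref{sec:bif} constructs an approximate solution. The linearized operator is reduced in Sections \ref{sec:lin}--\ref{sec:red} and inverted in Section \ref{sec:inv}. Section \ref{sec:newton} contains the iteration and the measure estimate. Two elementary lemmas are proved in Section \ref{sec:app}.

\section{The equation and main result}\label{sec:main}

Let $\eta,\psi$ be $2\pi$-periodic functions of $x$. Let $\phi$ be the periodic harmonic function below the graph of $\eta$ which equals $\psi$ on the graph and whose gradient tends to zero at infinite depth. The Dirichlet-Neumann operator is
$G(\eta)\psi:=(\pa_2\phi-\eta_x\pa_1\phi)(x,\eta(x))$.

\medskip
\noindent\textbf{Periodic solutions.}
After rescaling time, a wave of frequency $\om$ is a pair $u=(\eta,\psi)$ of real functions on $\T^2=(\R/2\pi\Z)^2$ such that
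\begin{equation}\label{WW}
\left\{\begin{aligned}
&\om\eta_t-G(\eta)\psi=0,\\
&\om\psi_t+\eta+\frac12\psi_x^2-\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}
-\kappa\,\pa_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}=0 .
\end{aligned}\right.
\end{equation}

\noindent\textbf{Functional setting.}
The norm of $H^s=H^s(\T^2)$ is given by
$\|h\|_s^2=\sum_{l,j}\max\{1,|l|+|j|\}^{2s}|\hat h_{lj}|^2$.
We write $\Pi_N$ for the Fourier projection on $|l|+|j|\le N$, and $\Pi_N^\perp:=I-\Pi_N$.

\medskip
\noindent\textbf{Symmetries.}
Let $\mX$ be the Fr\'echet space of smooth pairs $(\eta,\psi)$ that are even in $x$, with $\eta$ even in $t$ and $\psi$ odd in $t$.

\subsection{Main result}

Let $\bom:=\sqrt{1+\kappa}$, and let $\rho_0$ be the real root of $136x^3+66x^2+3x-8$. We assume that, for some $\gamma_*\in(0,\frac12)$ and $\tau_*>1$,
\begin{equation}\label{dioph}
\big|\bom l+\sqrt{j+\kappa j^3}\big|>\gamma_*j^{-\tau_*}\qquad\forall\, l\in\Z,\ j\ge2 .
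\end{equation}
The case $(l,j)=(-2,2)$ shows that $\kappa\ne\frac12$. Define
\begin{equation}\label{om2}
\bom_2:=\bom\,\frac{136\kappa^3+66\kappa^2+3\kappa-8}{64(1+\kappa)(1+4\kappa)(1-2\kappa)},
\qquad
v_0:=(\cos t\cos x,\,-\bom\sin t\cos x).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\kappa>0$, $\kappa\neq\rho_0$, satisfy \eqref{dioph}, and let $\nu>0$, $s_0\ge0$. There are $C>0$ and $\e_0\in(0,1)$ such that, for every $\e\in(0,\e_0]$, there is a Borel set $\mG_\e\subset[1,2]$ of measure
\[
|\mG_\e|\ge1-C\e^\nu
\]
with the following property. For every $\xi\in\mG_\e$, system \eqref{WW} with $\om=\bom+\bom_2\e^2\xi$ has a solution $u\in\mX\subset C^\infty(\T^2,\R^2)$ such that
\[
\|u-\e\sqrt\xi\,v_0\|_{s_0}\le C\e^2 .
\]
\end{theorem}

We make two comments on the statement.
\begin{enumerate}
\item The main theorem of \cite{AB} follows by taking $\tau_*=\frac32$, $\nu=\frac1{18}$ and $s_0>12$. The coefficient $\bom_3$ of $\e^3\xi^{3/2}$ in its frequency formula is here zero. The irrationality of $\kappa$ is not needed as a separate hypothesis.
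\item The hypothesis $\kappa\ne\rho_0$ says that $\bom_2\ne0$. Condition \eqref{dioph} is used to build the approximate solution and to rule out resonances at low frequency.
\end{enumerate}

For the whole proof we fix $\gamma:=\gamma_*/4$, $\theta:=4/(2\tau_*+3)$, and an integer $\tau\ge\tau_*$ with
\begin{equation}\label{tau}
\theta(\tau-1)-2\ge\nu .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.}
We write $D=-i\pa_x$ and $\la j\ra=\max\{1,|j|\}$. The average in $x$ is denoted by $\pi_0$, so that $\la D\ra=|D|+\pi_0$. The function $\pa_x^{-1}f$ is the primitive of $f-\pi_0f$ with zero average, and $\pa_t^{-1}$ is defined likewise. Set
\[
\Omega_j:=\sqrt{\la j\ra(1+\kappa j^2)},\qquad \Omega:=\sqrt{\la D\ra(1+\kappa D^2)},\qquad \Lambda:=\Omega\la D\ra^{-1}.
\]

We identify a real pair $(h_1,h_2)$ with $h_1+ih_2$. Operators are only assumed to be $\R$-linear, and adjoints refer to the real scalar product of $L^2$. The space $\mX$ consists of the smooth functions fixed by the two involutions
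\[
h\mapsto h(t,-x),\qquad h\mapsto\overline{h(-t,x)} .
\]
These are the sums $\sum_{l\in\Z,\,j\ge0}h_{lj}e^{ilt}\cos jx$ with $h_{lj}$ real. An operator is \emph{parity preserving} if it commutes with both involutions. It is \emph{reversible} if it commutes with the first and anticommutes with the second, in which case it maps $\mX$ to $i\mX$.

Most objects below depend on a point $p=(u,\om)\in\mX\times\R$ near $p_0:=(0,\bom)$. We use the following convention.
\begin{quote}
The notation $f\lesssim g$ means that $f\le Cg$ for all $p$ in some $C^\infty$ neighbourhood of $p_0$. Both $C$ \emph{and the neighbourhood} may depend on the Sobolev indices and exponents in the formula. They do not depend on the functions to which the operators are applied, nor on the cut-off $N$. Limits are taken as $p\to p_0$.
\end{quote}

A map between Fr\'echet spaces is \emph{smooth} if all its iterated directional derivatives exist and are jointly continuous. Continuous multilinear maps are smooth. So are the composition of smooth functions and the inversion of diffeomorphisms of a torus \cite[Part I]{Ha}.

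\medskip
\noindent\textbf{The Dirichlet-Neumann operator.}
The components of $\nabla\phi$ on the surface are $(V,B)$, where
\[
B=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V=\psi_x-B\eta_x .
\]
We use the shape derivative formula \cite{La}
\begin{equation}\label{shape}
G'(\eta)[\dot\eta]\psi=-G(\eta)(B\dot\eta)-\pa_x(V\dot\eta),
\end{equation}
and the first terms of the Taylor expansion $G=|D|+G_1+G_2+\dots$ from \cite{CS}:
\begin{equation}\label{G12}
\begin{aligned}
G_1(\eta)&=-\pa_x\eta\pa_x-|D|\eta|D|,\\
G_2(\eta)&=|D|\eta|D|\eta|D|-\tfrac12\big(D^2\eta^2|D|+|D|\eta^2D^2\big).
\end{aligned}
\end{equation}

Let $F(u,\om)$ be the left-hand side of \eqref{WW}, \emph{with the term $-\pi_0\psi$ added to the first component}. The map $F$ commutes with translations of $\T^2$ and is reversible. We write $F'(u)$ for its derivative in $u$.

\begin{lemma}\label{lem:mean}
If $u$ is smooth, $\om>1$ and $F(u,\om)=0$, then $u$ solves \eqref{WW}.
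\end{lemma}

\begin{proof}
The function $w=\pa_1\phi-i\pa_2\phi$ is holomorphic, periodic, and vanishes at infinite depth. Hence $\int w\,dz=\int w^2dz=0$ over one period of the surface. The imaginary part of the first integral is $-\int G(\eta)\psi\,dx$. The real part of the second is $\int(\psi_x^2-(1+\eta_x^2)B^2)\,dx$. Averaging $F=0$ in $x$ therefore gives $\om\pa_t\pi_0\eta=\pi_0\psi$ and $\om\pa_t\pi_0\psi=-\pi_0\eta$. For $\om>1$ the only $2\pi$-periodic solution is zero.
\end{proof}

The next lemma is proved in Section \ref{sec:app}.

\begin{lemma}\label{lem:DN}
(i) Parametrize the surface by $y+\zeta(t,y)=X(t,y)+i\eta(t,X(t,y))$, where $\zeta\in C^\infty(\T^2,\C)$ is small in $C^2$. Define $G_\zeta(\psi\circ X):=X_y\,(G(\eta)\psi)\circ X$. Then $G_\zeta-|D|$ is an integral operator in $y$. Its kernel belongs to $C^\infty(\T^3)$, depends smoothly on $\zeta$, and vanishes for $\zeta=0$.

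(ii) For each integer $s\ge2$, $F$ is analytic from a neighbourhood of $p_0$ in $H^{s+4}\times\R$ to $H^s$. On a smaller neighbourhood,
\begin{equation}\label{tail}
u=\Pi_Nu\quad\Longrightarrow\quad\|\Pi_{N'}^\perp F(u,\om)\|_s\le C_s\,e^{-N'/N}\qquad\forall\, N,N'\ge1 .
\end{equation}
\end{lemma}

\noindent\textbf{Pseudo-differential operators.}
A function $b(t,x,j)$ on $\T^2\times\Z$ is a symbol of order $d$ if, for every $n$, the $n$-th difference in $j$ of each of its $(t,x)$-derivatives is $O(\la j\ra^{d-n})$. It defines an operator acting at fixed $t$ by $\Op(b)e^{ijx}=b(t,x,j)e^{ijx}$. Let $\Psi^d$ be the Fr\'echet space of the operators $h\mapsto\Op(b)h+\Op(b')\bar h$ with $b,b'$ of order $d$. We use the following standard facts \cite[Chapter 4]{RT}, in which all the operations and remainders are continuous.
\begin{itemize}
\item For $s,d\ge0$, the elements of $\Psi^d$ map $H^{s+d}$ to $H^s$. Integral operators in $x$ with smooth kernel belong to every $\Psi^d$.
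\item If $b,b'$ have orders $d,d'$, then $\Op(b)\Op(b')-\Op(bb')\in\Psi^{d+d'-1}$ and $\Op(b)^*-\Op(\bar b)\in\Psi^{d-1}$. Thus a commutator gains one order if both factors are $\C$-linear, or if one of them is a real even function of $D$.
\item If $f(j)$ has order $d'$, then $[f(D),\Op(b)]$ has symbol $-i(f(j+1)-f(j))\,b_x$ modulo order $d+d'-2$.
\end{itemize}
We denote by $\mO^d$ the set of smooth maps $p\mapsto P(p)\in\Psi^d$, defined near $p_0$, with $P(p_0)=0$.

\medskip
\noindent\textbf{Frequency-local operators.}
The following notion takes the place of tame estimates.

\begin{definition}
An operator $\Phi=\Phi(p)$ is \emph{frequency-local of order $d\in\N$} if there is $M\ge1$ such that, for all $s,q\in\N$,
\[
\|\Phi h\|_s\lesssim\|h\|_{s+d},\qquad
\|\Pi_{MN}^\perp\Phi\Pi_Nh\|_s\lesssim N^{-q}\|h\|_0\quad(N\ge1).
\]
\end{definition}

For $\alpha\in\N^2$, let $\Phi^{(\alpha)}$ be obtained from $\Phi$ by applying $[\pa_t,\cdot]$ $\alpha_1$ times and $[\pa_x,\cdot]$ $\alpha_2$ times. For $n\in\N$ put
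\[
|\Phi|_n:=\max\big\{\|\Phi^{(\alpha)}\|_{H^{s+|\alpha|/2}\to H^s}:\ |\alpha|\le n,\ s\in\tfrac12\N,\ s+\tfrac12|\alpha|\le n\big\}.
\]
These norms are continuous on $\Psi^0$. By the Leibniz rule,
\begin{equation}\label{alg}
|\Phi\Phi'|_n\le2^n|\Phi|_n|\Phi'|_n .
\end{equation}
The next lemma is also proved in Section \ref{sec:app}.

\begin{lemma}\label{lem:local}
(i) A product of frequency-local operators is frequency-local, and the orders add.

(ii) If $|\Phi|_n\lesssim1$ for all $n$, then $\Phi$ is frequency-local of order $0$. So is the composition with a diffeomorphism of $\T^2$ that tends to the identity in $C^\infty$.

(iii) If $|E|_n\to0$ for all $n$, then $|(I+E)^{-1}|_n\lesssim1$ for all $n$.

(iv) If $A\in\mO^{1/2}$ and $A+A^*\in\mO^0$, then $A$ generates a group $e^{\vartheta A}$ on every $H^s$, $s\ge0$. Moreover $|e^{\vartheta A}|_n\lesssim1$ for all $n$, uniformly in $|\vartheta|\le1$, and $e^Ah\to h$ in $C^\infty$ for every smooth $h$.
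\end{lemma}

\section{Bifurcation analysis}\label{sec:bif}

\subsection{Kernel and range}

Let $S_0:=\diag(1,\Lambda)$. The linearized operator at $p_0$ is
\[
L_0=\begin{pmatrix}\bom\pa_t&-\la D\ra\\1+\kappa D^2&\bom\pa_t\end{pmatrix}
=S_0(\bom\pa_t+i\Omega)S_0^{-1}.
\]
The operator $\bom\pa_t+i\Omega$ multiplies $e^{ilt}\cos jx$ by $i(\bom l+\Omega_j)$. We have $\Omega_0=1<\bom=\Omega_1$, and \eqref{dioph} covers $j\ge2$. So this factor vanishes only on
\[
e_0:=e^{-it}\cos x=S_0^{-1}v_0 ,
\]
and otherwise its inverse grows at most polynomially. Hence the kernel of $L_0:\mX\to i\mX$ is $\R v_0$. Its range consists of the pairs $(f,g)\in i\mX$ such that
\begin{equation}\label{range}
\bom f_{11}+g_{11}=0,
\end{equation}
where $f_{11}$ is the coefficient of $\sin t\cos x$ in $f$ and $g_{11}$ that of $\cos t\cos x$ in $g$. The vector $\pa_tv_0$ is not in the range.

\subsection{Construction of an approximate solution}

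Put $\om(a):=\bom+\bom_2a^2$.

\begin{lemma}\label{lem:approx}
There is a smooth curve $a\mapsto\bar u(a)\in\mX$ with $\bar u(a)=av_0+O(a^2)$, such that $a\mapsto F(\bar u(a),\om(a))$ vanishes to infinite order at $a=0$ in every $H^s$.
\end{lemma}

\begin{proof}
We first solve $F=0$ by formal series $u=\sum_{n\ge1}\delta^nu_n$ and $\om=\bom+\sum_{n\ge1}\delta^n\om_n$, with $u_1=v_0$. At order $n\ge2$, the equation says that $L_0u_n+\om_{n-1}\pa_tv_0$ equals an element of $i\mX$ determined by the earlier steps. This is always solvable, since $\pa_tv_0$ spans a complement of the range.

Let us compute $\om_1$ and $\om_2$. By \eqref{G12},
\begin{gather*}
G_1(\cos x)\cos x=G_1(\cos x)\cos2x=0,\\
G_1(\cos2x)\cos x=-\cos x,\qquad G_2(\cos x)\cos x=-\tfrac14\cos x .
\end{gather*}
The quadratic and cubic parts of the second component of $F$ are
\[
\tfrac12\big(\psi_x^2-(|D|\psi)^2\big)\qquad\text{and}\qquad
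-(|D|\psi)\big(G_1(\eta)\psi+\eta_x\psi_x\big)+\tfrac\kappa2\pa_x(\eta_x^3).
\]
The quadratic part of $F$ at $v_0$ is thus $\big(0,\frac14\bom^2(\cos2t-1)\cos2x\big)$. So $\om_1=0$, and we may take
\[
u_2=(\alpha_0+\alpha_2\cos2t,\,-\bom\alpha_2\sin2t)\cos2x,\qquad
\alpha_0=\frac{1+\kappa}{4(1+4\kappa)},\quad\alpha_2=\frac{1+\kappa}{4(1-2\kappa)} .
\]
At order $3$, the interaction of $u_1$ and $u_2$ in the second component is a multiple of $\cos3x$. Apart from $L_0u_3$, the coefficients of $\cos x$ in the two components are therefore
\begin{gather*}
-\om_2\sin t-\bom\sin t\,\big(\alpha_0+\alpha_2\cos2t+\tfrac14\cos^2t\big),\\
-\om_2\bom\cos t-\tfrac14\bom^2\sin^2t\cos t-\tfrac38\kappa\cos^3t .
\end{gather*}
Condition \eqref{range} becomes
\[
2\bom\om_2+\bom^2\big(\alpha_0-\tfrac12\alpha_2+\tfrac18\big)+\tfrac9{32}\kappa=0,
\]
which gives $\om_2=\bom_2$ as in \eqref{om2}.

Since $\bom_2\ne0$, a formal change of parameter $a=\delta+O(\delta^2)$ turns the frequency series into exactly $\om(a)$. By Borel's lemma, the resulting series for $u$ is the Taylor series of a smooth curve in $\mX$.
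\end{proof}

\section{Linearized equation and changes of variables}\label{sec:lin}

Let $p=(u,\om)\in\mX\times\R$ be near $p_0$. In this section we make the top order coefficient of $F'(u)$ constant.

\medskip
\noindent\textbf{The good unknown.}
Let $c:=(1+\eta_x^2)^{-3/2}$. By \eqref{shape}, the derivatives of the two left-hand sides of \eqref{WW} in the direction $(\dot\eta,\dot\psi)$ are
\begin{gather*}
\om\dot\eta_t+(V\dot\eta)_x-G(\eta)(\dot\psi-B\dot\eta),\\
\om\dot\psi_t+V\dot\psi_x-BG(\eta)(\dot\psi-B\dot\eta)+(1+BV_x)\dot\eta-\kappa(c\dot\eta_x)_x .
\end{gather*}
Subtract $B$ times the first from the second. With $\mZ:=\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$, this gives
\[
F'(u)=\mZ\begin{pmatrix}\om\pa_t+\pa_xV&-G(\eta)\\
1+\om B_t+VB_x-\kappa\pa_xc\,\pa_x&\om\pa_t+V\pa_x\end{pmatrix}\mZ^{-1}
-\begin{pmatrix}0&\pi_0\\0&0\end{pmatrix}.
\]

\noindent\textbf{Arclength.}
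Define
\[
\ell(t):=\pi_0\sqrt{1+\eta_x^2},\qquad m(t):=\ell(t)^{-3/2},\qquad y:=x+\ell^{-1}\pa_x^{-1}\sqrt{1+\eta_x^2}.
\]
Let $x=X(t,y)$ be the inverse change of variable, and put
\[
\mT(h_1,h_2):=(X_y\,h_1\circ X,\ h_2\circ X),\qquad W_0:=\frac{V\circ X-\om X_t}{X_y}.
\]
We conjugate the middle matrix above by $\mT$. By the chain rule, the diagonal entries become $\om\pa_t+\pa_yW_0$ and $\om\pa_t+W_0\pa_y$. The operator $G(\eta)$ becomes the operator $G_\zeta$ of Lemma \ref{lem:DN}. Finally $\pa_xc\,\pa_x$ becomes
\[
X_y^{-1}\pa_y\,(c\circ X)X_y^{-1}\pa_y\,X_y^{-1}.
\]
This operator is symmetric, and its leading coefficient $(c\circ X)X_y^{-3}=m^2$ does not depend on $y$. It therefore has no first order term. The conjugate of the term with $\pi_0$ has a smooth kernel, and it is unchanged when $u=0$. Thus
\[
\mT\mZ^{-1}F'(u)\mZ\mT^{-1}=\om\pa_t+
\begin{pmatrix}\pa_yW_0&-\la D\ra\\m^2(1+\kappa D^2)+U&W_0\pa_y\end{pmatrix}
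\quad\text{modulo }\mO^{-1}.
\]
Here $W_0$ and $U$ are functions which depend smoothly on $p$ and vanish at $p_0$.

\medskip
\noindent\textbf{Symmetrization and change of time.}
Let $S:=\diag(1,m\Lambda)$. Multiplying the last operator by $S^{-1}$ on the left and by $S$ on the right, we obtain $\om\pa_t+im\Omega+W_0\pa_y$ modulo $\mO^0$. Let $\bar m$ be the average of $m$, and set
\[
(\mA h)(t,y):=h\big(t+\bar m^{-1}\pa_t^{-1}m,\ y\big),\qquad
\Gamma_1:=\mZ\mT^{-1}S\,\frac m{\bar m}\,\mA,\qquad\Gamma_2:=\mZ\mT^{-1}S\mA .
\]
Then $\pa_t\mA=(m/\bar m)\mA\pa_t$. Writing $x$ again for $y$, we arrive at
\begin{equation}\label{top}
\Gamma_1^{-1}F'(u)\Gamma_2=\om\pa_t+i\bar m\Omega+W\pa_x\quad\text{modulo }\mO^0,
\end{equation}
where $W:=\mA^{-1}(\bar mW_0/m)$ is real, odd in $t$ and odd in $x$.

All the factors of $\Gamma_1,\Gamma_2$ are parity preserving, so the operator \eqref{top} is reversible. By Lemma \ref{lem:local}, $\Gamma_1$ and $\Gamma_2$ are frequency-local of order $1$, and their inverses are frequency-local of order $0$. For smooth $h$, both $\Gamma_1^{-1}h$ and $\Gamma_2^{-1}h$ tend to $S_0^{-1}h$ in $C^\infty$.

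\section{Reduction to constant coefficients}\label{sec:red}

We call an operator $R=R(p)$ \emph{negligible} if $|R\la D\ra^\tau|_n\to0$ for all $n$. The elements of $\mO^{-\tau}$ are negligible.

\begin{proposition}\label{prop:red}
For $p$ near $p_0$ one has
\[
F'(u)\Phi_2=\Phi_1(\mD+R),\qquad \mD e^{i(lt+jx)}=i(\om l+\mu_j)e^{i(lt+jx)},\qquad\mu_j=\bar m\Omega_j+r_j,
\]
where $\mD$ is $\C$-linear and the following properties hold.

(i) $\Phi_1,\Phi_2$ are parity preserving isomorphisms of $C^\infty$. They are frequency-local of order $1$, and their inverses are frequency-local of order $0$. For smooth $h$, both $\Phi_1^{-1}h$ and $\Phi_2^{-1}h$ tend to $S_0^{-1}h$ in $C^\infty$.

(ii) $R$ is reversible and negligible.

(iii) $r_j=r_{-j}$ is real, and the map $p\mapsto(\la j\ra^{-1/2}r_j)_j\in\ell^\infty$ is smooth. This map and its derivative in the direction $(v_0,0)$ vanish at $p_0$.
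\end{proposition}

\begin{proof}
We conjugate \eqref{top} by finitely many flows $e^A$, with $A$ parity preserving and as in Lemma \ref{lem:local}(iv). Given the current operator $\mL$, put $\mL_0:=\mL$ and $\mL_{n+1}:=[\mL_n,A]$. Taylor's formula gives
\begin{equation}\label{Lie}
e^{-A}\mL e^A=\sum_{n\le n_0}\frac{\mL_n}{n!}+\int_0^1\frac{(1-\vartheta)^{n_0}}{n_0!}\,e^{-\vartheta A}\mL_{n_0+1}e^{\vartheta A}\,d\vartheta .
\end{equation}
In every step below, $\mL_1\in\mO^1$ and each further commutator lowers the order by at least $\frac12$. So $\mL_{n_0+1}\in\mO^{-\tau}$ for $n_0=2\tau+2$.

If $R$ is negligible, then so is $e^{-\vartheta A}Re^{\vartheta A}$, uniformly in $\vartheta\in[0,1]$. Indeed
\[
e^{-\vartheta A}Re^{\vartheta A}\la D\ra^\tau=e^{-\vartheta A}\,R\la D\ra^\tau\,e^{\vartheta A'},
\]
where $A':=\la D\ra^{-\tau}A\la D\ra^\tau\in A+\mO^{-1/2}$ also satisfies the hypotheses of Lemma \ref{lem:local}(iv). We may therefore set negligible terms aside as they appear, and replace $\mL$ at each step by the finite sum in \eqref{Lie}. This sum is reversible and depends smoothly on $p$.

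\smallskip
\emph{Elimination of the antilinear part.}
Suppose that $\mL=\om\pa_t+i\bar m\Omega+W\pa_x+P+Q$, where $P\in\mO^0$ is $\C$-linear and $Q\in\mO^d$ is antilinear, with $d\le0$. By \eqref{top} this holds with $d=0$. Take
\[
A:=\frac i{2\bar m}\,\Omega^{-1}Q\in\mO^{d-3/2}.
\]
It is parity preserving, because $i$ and $Q$ are reversible. Since $A$ is antilinear,
\[
[i\bar m\Omega,A]=i\bar m(\Omega A+A\Omega)=-Q\quad\text{modulo }\mO^{d-1}.
\]
All the other new terms lie in $\mO^{d-1/2}$. So the new operator has the same form, with $d-\frac12$ in place of $d$. After $2\tau$ steps $Q$ is negligible. From now on $\mL$ and $A$ are $\C$-linear.

\smallskip
\emph{Elimination of the order $1$.}
Let $c_0:=2/(3\bar m\sqrt\kappa)$. For $\Op(b)\in\mO^d$, the calculus gives
\begin{equation}\label{comm}
[i\bar m\Omega,\Op(b)]=c_0^{-1}\Op\big(j\la j\ra^{-1/2}b_x\big)\quad\text{modulo }\mO^{d-1/2}.
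\end{equation}
Take
\[
A:=i\la D\ra^{1/4}\beta\la D\ra^{1/4},\qquad\beta:=-c_0\,\pa_x^{-1}W .
\]
The function $\beta$ is real, odd in $t$ and even in $x$. Hence $A\in\mO^{1/2}$ is skew-adjoint and parity preserving. Since $\pi_0W=0$, \eqref{comm} gives $\mL_1=-W\pa_x$ modulo $\mO^{1/2}$. The new operator is therefore $\om\pa_t+i\bar m\Omega+P$, with a new $P\in\mO^{1/2}$. Moreover $P+P^*\in\mO^0$, because $\mL+\mL^*\in\mO^0$ and $\mL_{n+1}+\mL_{n+1}^*=[\mL_n+\mL_n^*,A]$.

\smallskip
\emph{Elimination of lower orders.}
Suppose that
\[
\mL=\om\pa_t+i\bar m\Omega+ir(D)+\Op(\sigma),\qquad r(D)\in\mO^{1/2},\quad\Op(\sigma)\in\mO^d,\quad d\le\tfrac12,
\]
where $r$ is real and even, and $\Op(\mathrm{Re}\,\sigma)\in\mO^0$. The previous step gives this with $d=\frac12$ and $r=0$. Reversibility means that
\[
\sigma(t,-x,-j)=\sigma(t,x,j)=-\overline{\sigma(-t,x,-j)} .
\]
So the average of $\sigma$ over $\T^2$ is $i\tilde r(j)$, with $\tilde r$ real and even. Take $A:=\Op(b)$, where
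\[
b:=-c_0\,j\la j\ra^{-3/2}\pa_x^{-1}\sigma-\om^{-1}\pa_t^{-1}\pi_0\sigma .
\]
Then $A\in\mO^d$ is parity preserving, and $A+A^*\in\mO^0$. Modulo $\mO^{d-1/2}$ we have
\[
[i\bar m\Omega,A]=-\Op(\sigma-\pi_0\sigma),\qquad[\om\pa_t,A]=-\Op(\pi_0\sigma)+i\tilde r(D),
\]
and all the other new terms vanish. The new operator has the same form, with $r+\tilde r$ and $d-\frac12$ in place of $r$ and $d$; the condition on $\mathrm{Re}\,\sigma$ is automatic for $d\le0$. We stop when $d=-\tau$.

\smallskip
\emph{Conclusion.}
Let $\Phi_1,\Phi_2$ be the products of $\Gamma_1,\Gamma_2$ with the successive flows. Everything is now proved except the last assertion of (iii). The whole construction commutes with the translation $x\mapsto x+\pi$, which leaves $r$ unchanged and sends $v_0$ to $-v_0$. Hence $r_j(\delta v_0,\bom)$ is an even function of $\delta$.
\end{proof}

\section{Inversion of the linearized operator}\label{sec:inv}

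From now on $\om=\om(a)$. For integers $k\ge1$ define the decreasing sets
\[
\mU_k:=\{(a,u)\in(0,1/k]\times\mX:\ \|u-\bar u(a)\|_k\le a^4\}.
\]
In this section the sets $\mU_k$ play the role of the neighbourhoods of $p_0$. Thus $\lesssim$ means that the inequality holds on some $\mU_k$, and limits are uniform on $\mU_k$ as $k\to\infty$. Any given neighbourhood of $p_0$ contains $(u,\om(a))$ for all $(a,u)\in\mU_k$ when $k$ is large, so the earlier estimates remain valid. Parts (i)--(iii) of Lemma \ref{lem:local} apply with the same proof.

A pair $(l,j)\in\Z^2$ is \emph{resonant} at $(a,u)$ if
\begin{equation}\label{res}
|j|\ge2\qquad\text{and}\qquad|\om l+\mu_j|<\gamma|j|^{-\tau}.
\end{equation}
Let $J=J(a,u)$ be the least value of $|j|$ among the resonant pairs, with $J=\infty$ if there are none.

\begin{proposition}\label{prop:inv}
There is $M\ge1$ such that the following holds for all $s,q\in\N$.

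(i) For $h\in\mX$,
\begin{equation}\label{apriori}
\|h\|_s\lesssim a^{-2}\big(\|F'(u)h\|_{s+\tau+1}+J^{-q}\|h\|_{s+q+\tau+2}\big).
\end{equation}

(ii) If $N\ge1$, $J>MN$ and $f=\Pi_Nf\in i\mX$, then there is $h=\Pi_{MN}h\in\mX$ such that
\begin{equation}\label{solve}
\|h\|_0\lesssim a^{-2}\|f\|_{\tau+1},\qquad\|F'(u)h-f\|_s\lesssim a^{-2}N^{-q}\|f\|_0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel direction.}
Differentiate $F(\bar u(a),\om(a))$ in $a$. By Lemma \ref{lem:approx} and the bound on $u-\bar u(a)$,
\[
\|F'(u)\bar u'(a)+2\bom_2a^2\pa_tv_0\|_s\lesssim a^3\qquad\text{for all }s.
\]
Put $g:=\Phi_2^{-1}\bar u'(a)\in\mX$. Since $S_0^{-1}\pa_tv_0=-ie_0$, Proposition \ref{prop:red} gives
\begin{equation}\label{kernel}
(\mD+R)g=2i\bom_2a^2(e_0+\rho),\qquad\rho\in\mX,\qquad g\to e_0,\ \ \rho\to0\ \text{ in }C^\infty .
\end{equation}
Let $\lambda(h):=\int h\bar e_0/\int|e_0|^2$. The operator $\mK h:=h+\lambda(h)(g-e_0)$ is parity preserving and sends $e_0$ to $g$. Also $|\mK-I|_n\to0$ for all $n$. Put $\Theta:=\mK^{-1}\Phi_2^{-1}$.

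\smallskip
\emph{Step 2: a factorization.}
Let $\Pi'$ be the Fourier projection that removes the two modes $(l,j)=(-1,\pm1)$. On $\mX$ one has $\Pi'h=h-\lambda(h)e_0$. Let $\widetilde\mD$ be the Fourier multiplier whose eigenvalue is $2i\bom_2a^2$ on these two modes, $i$ on the resonant modes, and $i(\om l+\mu_j)$ on all the others.

For $|j|\le1$ and $(l,j)\ne(-1,\pm1)$, the numbers $\om l+\mu_j$ stay away from zero. So the eigenvalues of $\Pi'\widetilde\mD^{-1}$ are $\lesssim\la j\ra^\tau$ in modulus, and $a^2\widetilde\mD^{-1}$ is frequency-local of order $\tau$. Set
\[
\Delta:=(\widetilde\mD-\mD)\Pi',\qquad Eh:=R\,\Pi'\widetilde\mD^{-1}h+\lambda(h)\rho .
\]
The multiplier $\Delta$ is bounded by $2$ and is supported in $|j|\ge J$. The operator $E$ is parity preserving. Since $R$ is negligible and $\rho\to0$, \eqref{alg} shows that $|E|_n\to0$ for all $n$.

On $\mX$ we have $(\mD+R)\mK=(I+E)\widetilde\mD-\Delta$. For $e_0$ this is \eqref{kernel}, and for $h=\Pi'h$ both sides equal $(\mD+R)h$. Therefore
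\[
F'(u)=\Phi_1(I+E)\widetilde\mD\,\Theta-\Phi_1\Delta\Theta\qquad\text{on }\mX .
\]

\emph{Step 3: the estimates.}
Define the reversible operator $T:=\Theta^{-1}\widetilde\mD^{-1}(I+E)^{-1}\Phi_1^{-1}$. By Lemma \ref{lem:local}, $\Theta$ is frequency-local of order $0$, while $a^2T$ and $a^2\Theta T$ are frequency-local of order $\tau+1$. Let $M$ be admissible for the last two. The factorization extends by density to finite Sobolev regularity, and it gives
\[
h=TF'(u)h+T\Phi_1\Delta\Theta h,\qquad F'(u)Tf=f-\Phi_1\Delta\Theta Tf
\]
for $h\in\mX$ and $f\in i\mX$. The first identity implies (i), because $\|\Delta v\|_s\le2J^{-q}\|v\|_{s+q}$.

For (ii), take $h:=\Pi_{MN}Tf$. Since $J>MN$, we have $\Delta=\Delta\Pi^\perp_{MN}$, and so
\[
F'(u)h-f=-F'(u)\,\Pi_{MN}^\perp T\Pi_Nf-\Phi_1\Delta\,\Pi_{MN}^\perp\Theta T\Pi_Nf .
\]
Both terms obey \eqref{solve} by frequency-locality.
\end{proof}

\subsection{Dependence of the eigenvalues on the parameters}

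For $j\ge1$ and $w\in\mX$, let $\varphi_j(a,w)$ be the value of $\mu_j/(\om\Omega_j)$ at $p=(\bar u(a)+w,\om(a))$. Thus $\varphi_j(0,0)=1/\bom$.

\begin{lemma}\label{lem:eig}
There are an integer $k_0\ge1$ and constants $C>0$, $c_*\ne0$ such that, whenever $j\ge1$, $0\le a\le1/k_0$ and $\|w\|_{k_0},\|w'\|_{k_0}\le1/k_0$,
\[
|\varphi_j(a,w)-\varphi_j(a,w')|\le C\|w-w'\|_{k_0},\qquad
|\pa_a\varphi_j(a,0)-c_*a|\le Ca\,(a+j^{-1}).
\]
\end{lemma}

\begin{proof}
The map $(a,w)\mapsto(\varphi_j)_j\in\ell^\infty$ is smooth. Its derivative $\pa_w\varphi(a,w)[h]$ is continuous at $(a,w,h)=0$, hence bounded when $|a|$, $\|w\|_{k_0}$ and $\|h\|_{k_0}$ are at most $1/k_0$, for some $k_0$. Since it is linear in $h$, the first estimate follows.

For the second, take $w=0$ and write $\varphi_j=\bar m/\om+r_j/(\om\Omega_j)$. By Proposition \ref{prop:red}(iii), the last term has zero derivative at $a=0$, and its second derivative is $O(1/j)$. Next, $\ell=1+\frac14a^2\cos^2t+O(a^3)$, so $\bar m=1-\frac3{16}a^2+O(a^3)$. This gives the estimate with $c_*=-\frac2{\bom}\big(\frac3{16}+\frac{\bom_2}{\bom}\big)$. Finally, by \eqref{om2},
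\[
\frac3{16}+\frac{\bom_2}{\bom}=\frac{\kappa(40\kappa^2-6\kappa+39)+4}{64(1+\kappa)(1+4\kappa)(1-2\kappa)}\ne0 .\qedhere
\]
\end{proof}

\section{Newton iteration and measure of the parameter set}\label{sec:newton}

We now fix the remaining indices, in this order. First, $s:=k_0+\tau+1$. Next, we choose $k\ge\max\{s_0,2s+8\}$ so large that on $\mU_k$
\begin{itemize}
\item \eqref{apriori} holds with Sobolev index $k_0$ and $q=\tau+2$;
\item \eqref{solve} holds with Sobolev index $s$ and $q=4$.
\end{itemize}
Last, $b:=4k+22$. The constants $C$ below may depend on these choices, but not on $a,\e,n,l,j$.

\subsection{The nonlinear iteration}

\begin{proposition}\label{prop:newton}
For every sufficiently small $a>0$ there is $u$, with $(a,u)\in\mU_k$, such that either $F(u,\om(a))=0$, or
\begin{equation}\label{stop}
J=J(a,u)<\infty\qquad\text{and}\qquad\|F(u,\om(a))\|_s\le a^2J^{-\tau-2}.
\end{equation}
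\end{proposition}

\begin{proof}
We omit $\om(a)$ from the notation. Define
\[
N_0:=\frac1a,\quad N_n':=2N_n(\log N_n)^2,\quad N_{n+1}:=MN_n',\qquad
\delta_0:=N_0^{-b},\quad\delta_{n+1}:=\frac{\delta_n}{N_n}.
\]
For $a$ small and all $n$, we have $eN_n\le N_{n+1}\le N_n^{1+1/b}$ and $\log N_n\ge n+b+1$. Consequently
\begin{equation}\label{delta}
\delta_n\le N_n^{-b},\qquad\delta_{n+1}\ge N_n^{-b-n-1}\ge e^{-(\log N_n)^2}.
\end{equation}
We construct $u_n\in\mX$ such that
\begin{equation}\label{ind}
u_n=\Pi_{N_n}u_n,\qquad\|u_n-\bar u(a)\|_k\le(1-2^{-n-1})a^4,\qquad\|F(u_n)\|_s\le\delta_n .
\end{equation}
Take $u_0:=\Pi_{N_0}\bar u(a)$. Since $\bar u(a)$ stays bounded in $C^\infty$, the norm $\|u_0-\bar u(a)\|_k$ tends to zero faster than any power of $a$. By Lemma \ref{lem:approx}, so does $\|F(u_0)\|_s$. This gives \eqref{ind} for $n=0$.

Assume \eqref{ind} for some $n$. If $J=J(a,u_n)\le N_{n+1}$, then $J\le N_n^2$, and hence $\delta_n\le N_n^{-b}\le a^2J^{-\tau-2}$. In this case $u_n$ satisfies \eqref{stop} and we are done.

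Otherwise we apply Proposition \ref{prop:inv}(ii) with $N=N_n'$ and $f_n:=-\Pi_{N_n'}F(u_n)$. It gives $h_n=\Pi_{N_{n+1}}h_n\in\mX$ with $\|h_n\|_0\le CN_n^2\delta_n$. Therefore
\begin{equation}\label{hn}
\|h_n\|_{s'}\le CN_n^{2s'+2}\delta_n\qquad\forall\, s'\ge0 .
\end{equation}
Put $u_{n+1}:=u_n+h_n$. For $a$ small, $\|h_n\|_k\le CN_n^{-5}\le2^{-n-2}a^4$. So $u_{n+1}$ has the first two properties in \eqref{ind}. For the third, write
\[
F(u_{n+1})=\Pi_{N_n'}^\perp F(u_n)+\big[F'(u_n)h_n-f_n\big]+\big[F(u_n+h_n)-F(u_n)-F'(u_n)h_n\big].
\]
We estimate the three terms in $H^s$ by \eqref{tail}, by \eqref{solve}, and by Taylor's formula with \eqref{hn}. The bounds are, respectively,
\[
Ce^{-2(\log N_n)^2}\le C\delta_{n+1}^2,\qquad Ca^{-2}N_n^{-4}\delta_n,\qquad
C\|h_n\|_{s+4}^2\le CN_n^{4s+20}\delta_n^2 .
\]
By \eqref{delta}, each is at most $CN_n^{-2}\delta_n\le Ca\,\delta_{n+1}$. This proves \eqref{ind} for $n+1$ when $a$ is small.

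Suppose that the iteration never stops. For fixed $s'$, the ratio of two consecutive right-hand sides of \eqref{hn} is $\big(2M(\log N_n)^2\big)^{2s'+2}/N_n$, which tends to zero. Hence $u_n$ converges in every $H^{s'}$. Its limit $u\in\mX$ satisfies $(a,u)\in\mU_k$ and $F(u)=0$.
\end{proof}

\subsection{Measure estimates}

For $l\in\Z$ and $j\ge2$, let $\mB_{lj}$ be the set of the $a\in[\e,2\e]$ for which there is $u$ such that $(a,u)\in\mU_k$, \eqref{stop} holds, $J(a,u)=j$, and $(l,j)$ is resonant at $(a,u)$.

\begin{lemma}\label{lem:measure}
If $\e$ is small and $\mB_{lj}\ne\emptyset$, then
\[
j\ge C^{-1}\e^{-\theta},\qquad|l|\le Cj^{3/2},\qquad\operatorname{diam}\mB_{lj}\le C\e^{-1}j^{-\tau-3/2}.
\]
\end{lemma}

\begin{proof}
Let $a\in\mB_{lj}$, with corresponding $u=\bar u(a)+w$. Condition \eqref{res} reads
\begin{equation}\label{res2}
|l+\Omega_j\varphi_j(a,w)|<\gamma j^{-\tau}/\om(a).
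\end{equation}
By Lemma \ref{lem:eig}, $|\varphi_j(a,w)-1/\bom|\le C\e^2$. This gives the bound on $l$. With \eqref{dioph} it also gives
\[
\gamma_*j^{-\tau_*}<|\bom l+\Omega_j|\le\tfrac12\gamma_*j^{-\tau_*}+C\e^2j^{3/2},
\]
which is the bound on $j$.

Let $a'$ be a second point of $\mB_{lj}$, with corresponding $u'=\bar u(a')+w'$. Put $h:=w'-w$, so that $\|h\|_k\le C\e^4$. Let $\mF(\alpha,v):=F(\bar u(\alpha)+v,\om(\alpha))$. By Lemmas \ref{lem:DN}(ii) and \ref{lem:approx},
\[
\|\pa_\alpha\mF(\alpha,w')\|_s\le C(\alpha^4+\|w'\|_{s+4})\le C\e^4\qquad\text{for }\alpha\in[\e,2\e].
\]
Using \eqref{stop} at both points, we get
\[
\|\mF(a,w')-\mF(a,w)\|_s\le C\e^2j^{-\tau-2}+C\e^4|a-a'| .
\]
By Taylor's formula and interpolation,
\[
\|\mF(a,w')-\mF(a,w)-F'(u)h\|_s\le C\|h\|_{s+4}^2\le C\|h\|_0\|h\|_{2s+8}\le C\e^4\|h\|_0 .
\]
Now \eqref{apriori} at $(a,u)$, where $J=j$, yields
\[
\|h\|_{k_0}\le Cj^{-\tau-2}+C\e^2|a-a'|+C\e^2\|h\|_0 .
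\]
For $\e$ small, the last term is absorbed by the left-hand side.

Subtracting \eqref{res2} at the two points gives $|\varphi_j(a,w)-\varphi_j(a',w')|\le Cj^{-\tau-3/2}$. Since $j$ is large, Lemma \ref{lem:eig} shows that $\pa_\alpha\varphi_j(\alpha,0)$ has constant sign and modulus at least $\frac12|c_*|\e$ on $[\e,2\e]$. To pass from $0$ to $w'$, we note that the first estimate of Lemma \ref{lem:eig} also holds for the smooth map $(\pa_a\varphi_j)_j$, by the same proof; we understand $k_0$ to have been fixed so as to serve for both maps. Thus
\[
|\pa_\alpha\varphi_j(\alpha,w')-\pa_\alpha\varphi_j(\alpha,0)|\le C\e^4 .
\]
It follows that
\begin{align*}
\tfrac14|c_*|\e\,|a-a'|\le|\varphi_j(a,w')-\varphi_j(a',w')|
&\le Cj^{-\tau-3/2}+C\|h\|_{k_0}\\
&\le Cj^{-\tau-3/2}+C\e^2|a-a'| .
\end{align*}
For $\e$ small this is the bound on the diameter.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
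Let $\mB$ be the union of the closed convex hulls of the sets $\mB_{lj}$. It is a countable union of intervals, and by Lemma \ref{lem:measure}
\[
|\mB|\le C\e^{-1}\sum_{j\ge C^{-1}\e^{-\theta}}j^{-\tau}\le C\e^{\theta(\tau-1)-1}.
\]
Put $\mG_\e:=\{\xi\in[1,2]:\e\sqrt\xi\notin\mB\}$. By \eqref{tau},
\[
|[1,2]\setminus\mG_\e|\le4\e^{-1}|\mB|\le C\e^\nu .
\]
Let $\xi\in\mG_\e$ and $a:=\e\sqrt\xi$. Since $\mu_j=\mu_{-j}$ and $a$ lies in no $\mB_{lj}$, alternative \eqref{stop} is impossible. Proposition \ref{prop:newton} therefore gives $u\in\mX$ with $F(u,\om(a))=0$ and $\|u-\bar u(a)\|_k\le a^4$. For $\e$ small we have $\om(a)>1$, so $u$ solves \eqref{WW} by Lemma \ref{lem:mean}. Finally $\om(a)=\bom+\bom_2\e^2\xi$, and $\|u-av_0\|_{s_0}\le C\e^2$ by Lemma \ref{lem:approx}. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:DN}}

(i) Fix $t$, and let $z(y):=y+\zeta(y)$. With $w=\pa_1\phi-i\pa_2\phi$ as in Lemma \ref{lem:mean}, put
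\[
g:=z_y\,w(z)=\pa_y\tilde\psi-iG_\zeta\tilde\psi,\qquad\tilde\psi:=\psi\circ X .
\]
The periodic Cauchy formula and the Plemelj jump relation give
\[
ig(y)=\frac{z_y(y)}{2\pi}\,\mathrm{p.v.}\!\int_\T\cot\frac{z(y)-z(y')}2\,g(y')\,dy'=(\mathcal H+K)g(y).
\]
Here $\mathcal H$ is the Hilbert transform, so that $\mathcal H\pa_y=|D|$. With $\delta:=\zeta(y)-\zeta(y')$, the operator $K$ has kernel
\[
\frac1\pi\,\pa_y\log\frac{\sin\frac12(z(y)-z(y'))}{\sin\frac12(y-y')}
=\frac1\pi\,\pa_y\log\Big(\cos\frac\delta2+\cot\frac{y-y'}2\,\sin\frac\delta2\Big).
\]
The last bracket is close to $1$, and it is an entire function of $\delta$ and $\delta\cot\frac12(y-y')$. These two quantities are bounded linear functions of $\zeta$, from $C^{n+2}(\T^2)$ to $C^{n+1}(\T^3)$. So, for every $n$, the kernel is an analytic function of $\zeta\in C^{n+2}$ with values in $C^n$. It vanishes at $\zeta=0$.

Write $K=K_1+iK_2$, with real kernels. Taking real parts in the Cauchy formula gives $(I-K_2)G_\zeta=|D|+K_1\pa_y$, that is,
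\begin{equation}\label{Gformula}
G_\zeta-|D|=(I-K_2)^{-1}(K_2|D|+K_1\pa_y).
\end{equation}
For $\zeta$ small in $C^2$, the kernel of $K_2$ is bounded by $1/(4\pi)$. The kernel of the power $K_2^q$ then has $C^n$ norm $O(q^n2^{-q})$, since $n$ derivatives fall on at most $n$ factors. Hence $(I-K_2)^{-1}-I$ has a smooth kernel, which in each $C^n$ is a real analytic function of $\zeta\in C^{n+2}$. Moving $|D|$ and $\pa_y$ onto the kernels in \eqref{Gformula} proves (i).

\smallskip
(ii) Take $\zeta=i\eta$. An operator with kernel in $C^s(\T^3)$ is bounded on $H^s$, and $H^{s+4}\subset C^{s+2}$. So \eqref{Gformula} shows that $(\eta,\psi)\mapsto G(\eta)\psi$ is analytic from a neighbourhood of $0$ in $H^{s+4}$ to $H^s$. Since $H^s$ is an algebra, $F$ is analytic too.

Thus $F$ has a bounded holomorphic extension to a small ball of $\C^2$-valued functions. Let $u=\Pi_Nu$, and let $z\in\C^2$ satisfy $|\mathrm{Im}\,z_1|,|\mathrm{Im}\,z_2|\le1/N$. Then $\|u(\cdot+z)\|_{s+4}\le e\|u\|_{s+4}$. For $u$ small, $F(u(\cdot+z),\om)$ is therefore holomorphic in $z$ and bounded in $H^s$. Its Fourier coefficients are those of $F(u,\om)$ multiplied by $e^{i(lz_1+jz_2)}$. This holds for real $z$ by translation invariance, and so for all $z$. The four choices $z=(\pm i/N,\pm i/N)$ give \eqref{tail}. \qed

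\subsection{Proof of Lemma \ref{lem:local}}

(i) Let $\Phi,\Phi'$ have constants $M,M'$. It suffices to write
\[
\Pi^\perp_{MM'N}\Phi\Phi'\Pi_N
=\big(\Pi^\perp_{MM'N}\Phi\Pi_{M'N}\big)\Phi'\Pi_N+\Pi^\perp_{MM'N}\Phi\big(\Pi^\perp_{M'N}\Phi'\Pi_N\big).
\]

(ii) Regard $\Phi$ as a $2\times2$ matrix of real operators, and let $\Phi_{\mathbf k\mathbf k'}$, for $\mathbf k,\mathbf k'\in\Z^2$, be its Fourier matrix. Write $|(l,j)|=|l|+|j|$. It is enough to prove that, for every $q$,
\begin{equation}\label{decay}
|\Phi_{\mathbf k\mathbf k'}|\lesssim|\mathbf k|^{-q}\qquad\text{whenever }|\mathbf k|>2|\mathbf k'| .
\end{equation}
Indeed, summing over $|\mathbf k'|\le N$ and $|\mathbf k|>2N$ then gives the required bound with $M=2$.

The matrix of $\Phi^{(\alpha)}$ is $i^{|\alpha|}(\mathbf k-\mathbf k')^\alpha\Phi_{\mathbf k\mathbf k'}$. Hence
\[
|\Phi_{\mathbf k\mathbf k'}|\le C_n|\Phi|_n\,(1+|\mathbf k'|)^{n/2}\,|\mathbf k-\mathbf k'|^{-n},
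\]
and $n=2q$ gives \eqref{decay}.

Composition with a diffeomorphism $\chi$ is bounded on $H^s$ by the chain rule. Its matrix entries are the averages over $z\in\T^2$ of $e^{i(\mathbf k'\cdot\chi(z)-\mathbf k\cdot z)}$. For $|\mathbf k|>2|\mathbf k'|$ and $\chi$ near the identity, the gradient of the phase has size at least $|\mathbf k|/4$, and each of its derivatives is $\lesssim|\mathbf k|$. Repeated integration by parts gives \eqref{decay}.

\smallskip
(iii) By \eqref{alg}, the Neumann series converges in the norm $|\cdot|_n$ as soon as $|E|_n\le2^{-n-1}$.

\smallskip
(iv) For integer $s$, use the scalar product $\sum_{|\alpha|\le s}(\pa^\alpha h,\pa^\alpha h')_{L^2}$ on $H^s$. We have $A+A^*\in\mO^0$, and $A^{(\alpha)}\in\mO^{1/2}$ for all $\alpha$. So the Leibniz rule gives $|(Ah,h)_{H^s}|\lesssim\|h\|_s^2$. This energy estimate bounds the Galerkin flows $e^{\vartheta\Pi_NA\Pi_N}$ on $H^s$ uniformly in $N$. Passing to the limit gives the group $\Phi_\vartheta=e^{\vartheta A}$, which is unique by the same estimate. By interpolation, $\|\Phi_\vartheta h\|_s\lesssim\|h\|_s$ for all real $s\ge0$ and $|\vartheta|\le1$.

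For $\alpha\ne0$, Duhamel's formula gives
\[
\Phi_\vartheta^{(\alpha)}=\sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom\alpha\beta\int_0^\vartheta\Phi_{\vartheta-\vartheta'}\,A^{(\alpha-\beta)}\,\Phi_{\vartheta'}^{(\beta)}\,d\vartheta' .
\]
By induction on $|\alpha|$, we obtain $\|\Phi_\vartheta^{(\alpha)}h\|_s\lesssim\|h\|_{s+|\alpha|/2}$. Finally, $e^Ah-h=\int_0^1\Phi_\vartheta Ah\,d\vartheta$ tends to zero in $C^\infty$. \qed

\end{document}
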